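\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Penrose quasi-local mass, convex surfaces\\[2mm] and Kerr-Schild metrics}

\vspace{20pt}
\underline{ABSTRACT}
\end{center}
{\small\noindent Godazgar and Kaderli identified the 2-surface twistors of a Kerr-Schild spacetime with Minkowski twistors when the Kerr-Schild vector is shear-free and normal to the surface. We extend the correspondence to convex spheres, without either condition. In any spacetime obeying the dominant energy condition, we prove that a convex sphere enclosing matter or black holes carries exactly four independent 2-surface twistors, that a twistor can be prescribed freely at any two points, and that the twistor determinant vanishes nowhere. The convexity bound is optimal, even in vacuum. A determinant mass is therefore defined on all such spheres, including every Boyer-Lindquist sphere outside a Kerr black hole. We also show that on the surfaces of Godazgar and Kaderli, Penrose's construction needs no modification: all ten of its charges are volume integrals of the Einstein tensor. This can fail in the presence of shear.}

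\section{Introduction}

Gravitational energy has no local density, so one tries to assign it to closed spacelike 2-surfaces.\footnote{The many proposals are surveyed in Ref.~\cite{review}.} Penrose's proposal \cite{penrose,PR2} integrates the curvature over a sphere $S$ against solutions of an elliptic system, the 2-surface twistor equation. It presupposes that the solution space $\T$ is four-dimensional, like the twistor space of Minkowski spacetime. Baston \cite{baston} showed that the dimension is at least four and generically equal to four, but Jeffryes \cite{jeffryes} found surfaces with extra solutions. The dimension is known to be four when one of the two null shears of $S$ vanishes \cite{szabados}, and hence for nearby surfaces. For a general sphere, recent accounts still rely on genericity \cite{KMR}.

Godazgar and Kaderli \cite{GK} studied the construction for Kerr-Schild metrics, which come with a flat background. Assuming genericity and a well-defined energy-momentum, they arrived at a modified Penrose energy equal to a volume integral of the Einstein tensor. They also found a 1-1 map from Minkowski twistors to $\T$ when the Kerr-Schild vector $k$ is normal to $S$ and shear-free. They left other surfaces as an open problem, and saw no evident way beyond the Kerr-Schild class. Their map does not cover the rotating Kerr black hole, where $k$ twists.

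In this paper, we treat convex spheres in general spacetimes. Let $\rho,\sigma$ and $\rho',\sigma'$ be the convergence and shear of the outgoing and ingoing null normals of $S$. We call $S$ \emph{untrapped} if $\rho<0<\rho'$, and then set
\begin{equation}
\mu=\max_S\frac{|\sigma|}{|\rho|},\qquad \mu'=\max_S\frac{|\sigma'|}{\rho'}.
\end{equation}
An untrapped sphere is \emph{convex} if $\mu,\mu'\leq1$, which says that both null second fundamental forms are semi-definite. A \emph{filling} of $S$ is a compact connected spacelike hypersurface $V$, on which the dominant energy condition holds, with outer boundary $S$. It may have inner boundaries, each of which must be a future or past apparent horizon.\footnote{More generally, with the outgoing normal pointing into $V$, each inner boundary may have either $\rho\geq0$ everywhere or $\rho'\leq0$ everywhere.}

Our main result is the following. \emph{Let $S$ be an untrapped sphere that has a filling and satisfies}
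\begin{equation}\label{convex}
\mu\mu'\leq1.
\end{equation}
\emph{Then}
\begin{itemize}
\item[(i)] \emph{$\T$ has complex dimension exactly four;}
\item[(ii)] \emph{for any two distinct points of $S$, there is exactly one 2-surface twistor $\omega^A$ with given values at those points;}
\item[(iii)] \emph{at any point of $S$, there is exactly one 2-surface twistor with given local twistor $(\omega^A,\pi_{A'})$. Equivalently, the determinant $\nu$ of a basis of $\T$ vanishes nowhere.}
\end{itemize}
No symmetry, genericity or weakness of the field is assumed. The constant $1$ in \eqref{convex} cannot be increased, even in vacuum. Property (iii) gives a determinant mass on all these spheres. For Kerr-Schild metrics, property (ii) gives a 1-1 map from Minkowski twistors to $\T$, whatever the direction, shear and twist of $k$. This map matches twistors at two chosen points. We show that matching at all points is possible only in the case found in Ref.~\cite{GK}.

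In that case we also strengthen the energy formula of Ref.~\cite{GK}. Penrose's original charge integral satisfies
\begin{equation}\label{main2}
A_S[\omega,\lambda]=\frac1{8\pi}\int_V\xi^aG_a{}^b\,\Sigma_b\qquad\text{for all }\omega,\lambda\in\T,
\end{equation}
where $\xi$ is the background Killing vector with potential $\omega^{(A}\lambda^{B)}$. This gives all ten Poincar\'e charges, with no modification and no assumption about an infinity twistor. It extends calculations made by Tod in spherically symmetric spacetimes \cite{tod1,tod2}. An example shows that, when $k$ is shearing, the Penrose mass can differ from the mass given by the Einstein tensor integral.

The proof of (i)--(iii) uses boundary inequalities that come from Witten's positive energy argument \cite{witten}. Inequalities of this kind underlie the positivity proofs of Refs.~\cite{LV,DM}, and were developed in Refs.~\cite{HM,HMR}. The new step is to apply them to a 2-surface twistor divided by a holomorphic vector field. Dividing out zeros is familiar in quaternionic holomorphic geometry, where the Pl\"ucker formula \cite{FLPP} bounds the number of solutions in the time-symmetric case in terms of $\int_S|\sigma|^2$. That integral is unbounded on convex spheres, so this bound does not give (i).

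Sections \ref{sec:KS} and \ref{sec:penrose} collect what we need about Kerr-Schild metrics and the Penrose charges. We prove the main result in section \ref{sec:convex} and its optimality in section \ref{sec:sharp}. Section \ref{sec:map} contains the map from Minkowski twistors and the application to the Kerr black hole. In section \ref{sec:einstein}, we derive \eqref{main2} and check the ADM limit. The boundary inequalities are derived in appendix \ref{sec:app}.

\paragraph{Conventions and notation:}
Spacetime is smooth, oriented and time-oriented, with signature $(+,-,-,-)$, and $S$ is a smooth embedded spacelike 2-sphere. We use the GHP formalism as in Ref.~\cite{PR1}, with a spin frame $(o^A,\iota^A)$ whose null vectors $\ell^a,n^a$ are normal to $S$. The operators $\eth$ and $\eth'$ differentiate along the tangent vectors $m^a$ and $\bar m^a$ and have types $\{1,-1\}$ and $\{-1,1\}$. In particular,
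\begin{equation*}
\eth o^A=-\sigma\iota^A,\quad \eth'o^A=-\rho\iota^A,\quad \eth\iota^A=-\rho'o^A,\quad \eth'\iota^A=-\sigma'o^A,
\end{equation*}
with $\rho$ and $\rho'$ real. Greek indices label Cartesian or orthonormal components. We omit the area element in integrals of scalars over $S$.

\section{Kerr-Schild metrics and their background}\label{sec:KS}

We consider metrics of the form
\begin{equation}
g_{ab}=\eta_{ab}-2Fk_ak_b,
\end{equation}
where $\eta$ is flat, $F$ is a function and $k$ is null and geodesic. These include the solutions with $T_{ab}k^ak^b=0$ considered in Ref.~\cite{GK}. In Cartesian coordinates $x^\alpha$ for $\eta$, an orthonormal coframe of $g$ and its connection forms are
\begin{equation}\label{frame}
\theta^\alpha=dx^\alpha-Fk^\alpha k_\gamma dx^\gamma,\qquad
\Gamma^{\alpha\beta}=2\partial^{[\alpha}\big(Fk^{\beta]}k_\gamma\big)dx^\gamma.
\end{equation}
Indeed, $d\theta^\alpha+\Gamma^\alpha{}_\beta\wedge dx^\beta=0$ identically. We may replace $dx^\beta$ by $\theta^\beta$ here, because $\Gamma^\alpha{}_\beta k^\beta$ is proportional to $k_\gamma dx^\gamma$ for geodesic $k$. Note that $\Gamma$ is linear in $F$.

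The mixed Einstein tensor $G_a{}^b$ is also linear in $F$ \cite{GG,ACV}. Hence, for each Killing vector $\xi$ of $\eta$,
\begin{equation}\label{Q}
Q_S[\xi]=\frac1{8\pi}\int_V\xi^aG_a{}^b\,\Sigma_b,\qquad \partial V=S,
\end{equation}
is the charge that linearised gravity assigns to the perturbation $-2Fk_ak_b$. Here $\Sigma_b$ is the volume 3-form. Stokes' theorem turns \eqref{Q} into a surface integral, linear in $Fk_ak_b$ and its first derivatives, and it is understood in this sense if the metric is singular inside $S$. For translations, it is the energy-momentum $P^{\rm KS}_\alpha$ of Ref.~\cite{GK}.

By a \emph{background twistor} we mean a spinor field whose components in the spin frame associated with $\theta^\alpha$ are those of a Minkowski twistor,
\begin{equation}\label{background}
\mathring\omega^A(x)=\mathring\omega^A(0)-ix^{AA'}\mathring\pi_{A'},\qquad \mathring\pi_{A'}\ \text{constant}.
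\end{equation}
For the Kerr metric, flat spinors and twistors of this kind go back to Refs.~\cite{BL,harnett}.

\section{The Penrose charges}\label{sec:penrose}

Write a spinor field on $S$ as $\omega^A=\omega^0o^A+\omega^1\iota^A$, so that $\omega^0$ and $\omega^1$ have types $\{-1,0\}$ and $\{1,0\}$. The space $\T$ consists of the solutions of
\begin{equation}\label{twistor}
\eth\omega^1=\sigma\omega^0,\qquad \eth'\omega^0=\sigma'\omega^1,
\end{equation}
or equivalently of $o_A\eth\omega^A=0=\iota_A\eth'\omega^A$. If we put
\begin{equation}\label{pi}
\pi_{0'}=i(\eth'\omega^1-\rho\omega^0),\qquad \pi_{1'}=i(\eth\omega^0-\rho'\omega^1),
\end{equation}
then every solution obeys
\begin{equation}\label{jet}
X^b\nabla_b\omega^A=-iX^{AA'}\pi_{A'}\qquad\text{for $X$ tangent to $S$}.
\end{equation}
Given four solutions, we denote by $\nu$ the determinant of their components $(\omega^0,\omega^1,\pi_{0'},\pi_{1'})$. It is an ordinary complex function on $S$.

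The left-hand sides of \eqref{twistor} are Cauchy-Riemann operators on line bundles of degree one, for the two orientations of $S$. Each is surjective with a two-dimensional kernel. The system therefore has index four, and \cite{baston}
\begin{equation}\label{index}
\dim\T\geq4.
\end{equation}
If $\sigma=0$ or $\sigma'=0$, it is triangular and equality holds \cite{szabados}.

Penrose's charge integral is the symmetric bilinear form
\begin{equation}\label{A}
A_S[\omega,\lambda]=\frac{i}{8\pi}\int_S\omega^A\lambda^BR_{ABcd}\,dx^c\wedge dx^d
\end{equation}
on $\T$. Up to a constant factor, its integrand is \cite{PR2}
\begin{equation}\label{AGHP}
(\Psi_1-\Phi_{01})\omega^0\lambda^0+(\Psi_2-\Phi_{11}-\Lambda)(\omega^0\lambda^1+\omega^1\lambda^0)+(\Psi_3-\Phi_{21})\omega^1\lambda^1.
\end{equation}

We use two facts from linearised gravity \cite{penrose,PR2}. First, when \eqref{A} is evaluated on the linearised curvature and two Minkowski twistors, it equals the linearised charge of the complex Killing vector $\xi$ with potential $\omega^{(A}\lambda^{B)}$. This $\xi^{AA'}$ is a fixed multiple of $\nabla^{A'}_B(\omega^{(A}\lambda^{B)})$, and such vectors span the complexified Poincar\'e algebra. Second, in the standard basis, which has $\nu=1$, the resulting matrix $A^{\rm lin}$ has one vanishing diagonal $2\times2$ block, and its off-diagonal blocks are given by the momentum. Thus
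\begin{equation}\label{detlin}
(P_aP^a)^2=c_0\det A^{\rm lin}
\end{equation}
for a universal constant $c_0\neq0$. In curved spacetime, the same formula defines the determinant mass whenever $\dim\T=4$ and $\nu$ is a non-zero constant \cite{tod3,review}.

\section{2-surface twistors on convex spheres}\label{sec:convex}

Let $S$ be untrapped, have a filling and satisfy \eqref{convex}. The filling enters only through the inequalities
\begin{equation}\label{ineq}
\int_S\rho'|f|^2\leq\int_S\frac{|\eth'f|^2}{|\rho|},\qquad
\int_S|\rho|\,|h|^2\leq\int_S\frac{|\eth h|^2}{\rho'}.
\end{equation}
They hold for all $f$ of type $\{1,0\}$ and $h$ of type $\{-1,0\}$ in the Sobolev space $H^1$, see appendix \ref{sec:app}. Applied to $\omega^1$ and $\omega^0$ themselves, they involve exactly the derivatives that \eqref{twistor} leaves free. We therefore first change the spin weights and conjugate.

Suppose that $\omega\in\T$ satisfies one of the following:
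\begin{itemize}
\item[(a)] $\omega^A$ vanishes at two distinct points $p$ and $q$;
\item[(b)] $\omega^A$ and $\pi_{A'}$ vanish at a point $p$, in which case we put $q=p$.
\end{itemize}
We will show that $\omega=0$.

By uniformisation, $S$ is the Riemann sphere. Choose a coordinate $z$, finite at $p$ and $q$, with $\bar m$ proportional to $\partial_z$. Define a scalar $s$ of type $\{1,-1\}$ by
\begin{equation}
s\,\bar m^a\partial_a=(z-z_p)(z-z_q)\,\partial_z.
\end{equation}
The right-hand side is a holomorphic vector field on all of $S$, which means that $\eth s=0$. Its only zeros are $p$ and $q$. Away from these points, set
\begin{equation}\label{fh}
f=\overline{\omega^1/s},\qquad h=\overline{\omega^0/\bar s}.
\end{equation}
The quotients have types $\{0,1\}$ and $\{0,-1\}$, so $f$ and $h$ have types $\{1,0\}$ and $\{-1,0\}$, as \eqref{ineq} requires. Since $\eth s=0=\eth'\bar s$, equation \eqref{twistor} gives $\eth'f=\overline{\sigma\omega^0/s}$ and $\eth h=\overline{\sigma'\omega^1/\bar s}$. Hence
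\begin{equation}\label{moduli}
|\eth'f|=|\sigma|\,|h|,\qquad |\eth h|=|\sigma'|\,|f|.
\end{equation}

Both $f$ and $h$ are bounded. In case (a), the zeros of $s$ are simple and $\omega^A$ vanishes there. In case (b), the zero is double, and $\omega^A$ vanishes to second order by \eqref{jet}. By \eqref{moduli}, $\eth'f$ and $\eth h$ are also bounded on $S\setminus\{p,q\}$. They are the distributional derivatives on all of $S$, because the boundary terms on circles of radius $\varepsilon$ about $p$ and $q$ are $O(\varepsilon)$. Ellipticity of $\eth$ and $\eth'$ then gives $f,h\in H^1$.

Put $I=\int_S\rho'|f|^2$ and $J=\int_S|\rho||h|^2$. Combining \eqref{ineq} and \eqref{moduli}, we obtain
\begin{equation}\label{chain}
I\leq\int_S\frac{|\sigma|^2|h|^2}{|\rho|}\leq\mu^2J,\qquad
J\leq\int_S\frac{|\sigma'|^2|f|^2}{\rho'}\leq\mu'^2I.
\end{equation}
If $\mu\mu'<1$, this forces $I=J=0$, so $\omega=0$.

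If $\mu\mu'=1$, every inequality in \eqref{chain} is an equality. Thus, away from $p$ and $q$, $h$ vanishes wherever $|\sigma|<\mu|\rho|$, and $f$ vanishes wherever $|\sigma'|<\mu'\rho'$. Now $\sigma$ has spin weight two, so it has a zero on the sphere. Therefore $h=0$ on some non-empty open set. On that set, $f$ vanishes at the points with $\sigma'\neq0$ by \eqref{moduli}, and at the points with $\sigma'=0$ by the equality just noted. So $\omega^A$ vanishes on an open set. Differentiating \eqref{twistor} gives, locally, $|\Delta\omega|\leq C(|\omega|+|\nabla\omega|)$, and unique continuation \cite{aronszajn} again yields $\omega=0$.

We have shown that the two evaluation maps
\begin{equation}
\omega\mapsto\big(\omega^A(p),\omega^A(q)\big)\quad(p\neq q),\qquad
\omega\mapsto\big(\omega^A(p),\pi_{A'}(p)\big)
\end{equation}
are injective on $\T$. Their targets are four-dimensional, so by \eqref{index} both are isomorphisms. This proves (i), (ii) and (iii).

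The result has a geometric form. The twistors vanishing at $p$ make up a 2-plane in $\T$, that is, a point of the complexified compactified Minkowski space $\mathrm{Gr}(2,\T)$. By \eqref{jet} and (iii), the resulting map $S\to\mathrm{Gr}(2,\T)$ is an immersion. By (ii), the planes of distinct points are transverse. Hence $S$ is embedded, and no two of its points become null separated.

It also yields a mass. Let $\omega_1,\dots,\omega_4$ be a basis of $\T$. Since $\nu$ has no zeros and $S$ is simply connected, $\nu$ has a smooth square root, unique up to sign. We define\footnote{The idea of inserting a factor built from $\nu$ into the charge integral is Penrose's, see section 9.9 of Ref.~\cite{PR2}. The power used here is the one that requires no normalisation of the basis.}
\begin{equation}\label{mass}
m_S^4=c_0\det\hat A,\qquad
\hat A_{ij}=\frac{i}{8\pi}\int_S\nu^{-1/2}\,\omega_i^A\omega_j^BR_{ABcd}\,dx^c\wedge dx^d.
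\end{equation}
A change of basis by a matrix $L$ sends $\hat A$ to $\pm(\det L)^{-1/2}L\hat AL^T$, which has the same determinant. Thus $m_S^4$ is an invariant of $S$, and it gives the usual determinant mass when $\nu$ is constant. We do not claim that it is real or positive in general.

\section{Optimality of the convexity bound}\label{sec:sharp}

We now construct untrapped spheres that bound a ball in vacuum, have $\mu\mu'$ arbitrarily close to $1$, and carry extra twistors.

A surface of revolution in Euclidean space has metric $R(x)^2(dx^2+d\phi^2)$, with $x\in\mathbb R$. It is determined up to scale by the angle $\vartheta(x)$ between its normal and the axis, through $\dot R=R\cos\vartheta$, where the dot denotes $d/dx$. Its principal curvatures are $\kappa_1=\dot\vartheta/R$ and $\kappa_2=\sin\vartheta/R$. Let $t^a$ and $v^a$ be the unit normals to the slice and to the surface within it. Take $\ell,n=(t\pm v)/\sqrt2$ and $m=(\partial_x+i\partial_\phi)/(\sqrt2R)$. Then
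\begin{equation}
\sqrt2R\sigma'=-\sqrt2R\sigma=W,\qquad W=\tfrac12(\dot\vartheta-\sin\vartheta).
\end{equation}
We multiply both shears by a constant $\tau$, keeping the remaining data fixed. For a half-integer $j$, put
\begin{equation}\label{modes}
\omega^1=R^{1/2}u_1(x)e^{ij\phi},\qquad \omega^0=R^{1/2}u_0(x)e^{ij\phi}.
\end{equation}
Using $\eth\omega^1=(2R)^{-1/2}(\partial_x+i\partial_\phi)(R^{-1/2}\omega^1)$ and the conjugate formula for $\eth'\omega^0$, equation \eqref{twistor} becomes
\begin{equation}\label{ode}
\dot u_1=ju_1-\tau Wu_0,\qquad \dot u_0=-ju_0+\tau Wu_1.
\end{equation}

For small $\delta>0$, choose a smooth increasing $\vartheta$ with
\begin{equation}
\vartheta(x)=2\arctan(\delta e^x)\quad\text{for }x\leq-\delta,\qquad \vartheta(-x)=\pi-\vartheta(x).
\end{equation}
The surface is a thin convex lens made of two spherical caps and a rim. The function $W$ is supported in $[-\delta,\delta]$, and $\int W\,dx=\pi/2+O(\delta)$.

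On the caps, $u_1$ and $u_0$ are multiples of $e^{jx}$ and $e^{-jx}$. Near the pole $x=-\infty$, put $\zeta=e^{x+i\phi}$ and rotate to a regular frame. Then $\omega^1$ and $\omega^0$ are multiples of $\zeta^{1/2+j}$ and $\bar\zeta^{1/2-j}$, up to a smooth positive factor. At the other pole, $\zeta$ is replaced by $1/\zeta$ and $j$ by $-j$. Every solution with $j=\pm\frac12$ is therefore regular, and these give four twistors. A solution with $j=\frac32$ is regular if $u_0(-\delta)=0=u_1(\delta)$.

Take $j=\frac32$ and write $(u_1,u_0)=|u|(\cos\psi,\sin\psi)$ with $\psi(-\delta)=0$. From \eqref{ode},
\begin{equation}
\dot\psi=\tau W-\tfrac32\sin2\psi,\qquad\text{so}\qquad \psi(\delta)=\tfrac{\pi}{2}\tau+O(\delta),
\end{equation}
uniformly for $\tau\in[0,2]$. By continuity, $\psi(\delta)=\pi/2$ for some $\tau=1+O(\delta)$. For this $\tau$ there is a fifth twistor. Replacing $(u_1,u_0,j)$ by $(u_0,-u_1,-j)$ gives a sixth.

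It remains to realise these data in vacuum. Let $y$ be the outward signed distance from the lens, so that the flat metric nearby is $dy^2+E_1^2dx^2+E_2^2d\phi^2$. Replace it by
\begin{equation}
\gamma_\varepsilon=dy^2+e^{2b}E_1^2dx^2+e^{-2b}E_2^2d\phi^2,\qquad b=(\tau-1)\frac WR\,\varepsilon\chi(y/\varepsilon),
\end{equation}
where $\chi$ is smooth and compactly supported, with value $0$ and slope $1$ at the origin. On the lens, this keeps the metric and $\kappa_1+\kappa_2$, and multiplies $\kappa_1-\kappa_2$ by $\tau$.

The scalar curvature of $\gamma_\varepsilon$ is $2K_y-2\partial_yH-H^2-|\mathrm{II}|^2$, in terms of the Gauss curvature, mean curvature and second fundamental form of the level sets of $y$. The area element of each level set is unchanged, and hence so is $H$. The scalar curvature is therefore bounded uniformly in $\varepsilon$. Moreover, $\gamma_\varepsilon$ converges uniformly to the flat metric, has uniformly bounded first derivatives, and differs from it only in a collar of width $O(\varepsilon)$.

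Fix a large ball containing the lens. Since $W^{2,4}\subset C^1$ in three dimensions, the conformal Laplacian of $\gamma_\varepsilon$ converges to the flat one in norm, as an operator $W^{2,4}\to L^4$ on this ball. For small $\varepsilon$, it thus annihilates a unique function $\Omega$ with boundary value $1$. This function is smooth and axisymmetric, and $\Omega\to1$ in $C^1$. The metric $\Omega^4\gamma_\varepsilon$ is scalar-flat, so it is time-symmetric initial data for a vacuum spacetime.

The conformal rescaling leaves $R\sigma$ and $R\sigma'$, and hence \eqref{ode}, unchanged. Thus $\dim\T\geq6$. The lens is untrapped for small $\varepsilon$, and
\begin{equation}
\lim_{\varepsilon\to0}\mu=\lim_{\varepsilon\to0}\mu'=\tau\max_S\frac{|\kappa_1-\kappa_2|}{\kappa_1+\kappa_2}\leq1+O(\delta).
\end{equation}
So (i) fails if the constant in \eqref{convex} is replaced by any larger number.

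The energy condition is also needed. A further conformal factor, equal to $1$ on the lens and with a large outward derivative there, makes the lens convex without changing $\T$.

\section{2-surface twistors and the Kerr-Schild background}\label{sec:map}

Let $S$ be a sphere in a Kerr-Schild spacetime for which (ii) holds. Choose $p,q\in S$ that are not null separated in the background. Such a pair exists, since mutually null separated points lie on a line. The matrix $x_p^{AA'}-x_q^{AA'}$ is then invertible, so a background twistor \eqref{background} is determined by arbitrary values at $p$ and $q$. By (ii), the same is true of a 2-surface twistor. Therefore
\begin{equation}\label{map}
\mathring\omega\mapsto\omega\in\T,\qquad \omega^A(p)=\mathring\omega^A(p),\quad\omega^A(q)=\mathring\omega^A(q),
\end{equation}
is a linear isomorphism from Minkowski twistor space onto $\T$. In particular, it exists on every convex sphere with a filling, with no condition on $k$.

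To compare with Ref.~\cite{GK}, suppose that $k$ is normal to $S$, and label the normals so that $\ell=k$. For $X$ tangent to $S$, equation \eqref{frame} gives
\begin{equation}\label{nullrot}
\theta^\alpha(X)=X^\alpha,\qquad \Gamma^{\alpha\beta}(X)=2Fw^{[\alpha}k^{\beta]},\qquad w_\alpha=X^\gamma\partial_\alpha k_\gamma,
\end{equation}
and $w\cdot k=0$ because $k$ is geodesic. By the first equation, spin frames adapted to $S$ for $g$ and for $\eta$ can be given the same components. By the second, $\Gamma(X)$ generates a null rotation about $k$: it annihilates $o^A$ and sends $\iota^A$ to a multiple of $o^A$. Hence $\eth$ and $\eth'$ on weighted scalars, as well as $\rho$ and $\sigma$, are those of the background. Contracting \eqref{nullrot} with $\bar m_\alpha n_\beta$ gives the remaining coefficients,
\begin{equation}\label{shift}
\rho'=\mathring\rho'+F\rho,\qquad \sigma'=\mathring\sigma'+F\bar\sigma,
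\end{equation}
where a ring marks background values. If $\sigma=0$, the background twistors solve \eqref{twistor}, and they exhaust $\T$ because the system is triangular. The map \eqref{map} is then restriction to $S$, for every choice of $p$ and $q$. This is the map of Ref.~\cite{GK}.

Conversely, suppose that all background twistors solve \eqref{twistor} on some surface. At a point where $\mathring\omega^A=0$, equations \eqref{frame} and \eqref{background} give
\begin{equation}
X^b\nabla_b\mathring\omega^A=-i\big(X^{AA'}+F(k\cdot X)k^{AA'}\big)\mathring\pi_{A'},
\end{equation}
with $\mathring\pi_{A'}$ arbitrary. Writing $k^a=\kappa^A\bar\kappa^{A'}$, the twistor equation requires
\begin{equation}
F\,(k\cdot m)\,o_A\kappa^A=0=F\,(k\cdot\bar m)\,\iota_A\kappa^A.
\end{equation}
The two contractions of $\kappa^A$ cannot both vanish, so $k$ is normal to the surface wherever $F\neq0$. On that open set, \eqref{shift} then forces $\sigma=0$. Thus the correspondence by restriction cannot be extended beyond the case of Ref.~\cite{GK}, and some non-local prescription such as \eqref{map} has to replace it.

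For normal $k$, shear can be allowed without any energy condition on $g$. Let $S$ be a convex surface of positive mean curvature in a hyperplane $t=\text{const}$ of the background, with $k=\partial_t+v$ on $S$. Then $\mathring\rho'=|\rho|/2$ and $\sigma'=(F-\frac12)\bar\sigma$. The flat filling gives \eqref{ineq} with $\mathring\rho'$ in place of $\rho'$, and the argument of section \ref{sec:convex} uses $\rho'$ in these inequalities only as a positive weight. Hence (i)--(iii) hold whenever $0\leq F\leq1$ on $S$.

Finally, consider the Kerr black hole with $|a|\leq M$, and a sphere of constant Boyer-Lindquist $t$ and $r>r_+$. For $a\neq0$, $k$ is not normal to it. Put
\begin{gather*}
\Delta=r^2-2Mr+a^2,\qquad U=r^2+a^2\cos^2\theta,\\
B=(r^2+a^2)U+2Mra^2\sin^2\theta.
\end{gather*}
The sphere has metric $U\,d\theta^2+(B/U)\sin^2\theta\,d\phi^2$ and unit normal $v=\sqrt{\Delta/U}\,\partial_r$ in the slice. The slice has lapse $\sqrt{\Delta U/B}$ and angular velocity $2Mar/B$. In the orthonormal frame along $\partial_\theta$ and $\partial_\phi$, the two null second fundamental forms are therefore, up to overall sign and scale,
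\begin{equation}\label{kerr}
\frac{\sqrt\Delta}{BU^{3/2}}\begin{pmatrix}rB&\pm C\\ \pm C&E\end{pmatrix},\qquad
\begin{aligned}
E&=rU^2-Ma^2\sin^2\theta\,(r^2-a^2\cos^2\theta),\\
C&=2Ma^3r\sin^2\theta\cos\theta.
\end{aligned}
\end{equation}
Since $r\geq M\geq|a|$, we have $B\geq2a^2r^2$ and
\begin{equation}
E\geq r^5+2r^3a^2\cos^2\theta-r^5\sin^2\theta\geq3r^3a^2\cos^2\theta.
\end{equation}
It follows that $rBE\geq6r^6a^4\cos^2\theta\geq C^2$. The matrices \eqref{kerr} are thus positive semi-definite with positive trace, and the sphere is convex.

For a filling, take a level set of $t+\int\beta(r)\,2Mr\Delta^{-1}dr$, where $0\leq\beta\leq1$, $\beta=0$ near the sphere and $\beta=1$ near $r_+$. It is spacelike because $B-4M^2r^2=\Delta(U+2Mr)>0$. Near $r_+$ it is an ingoing Kerr-Schild slice, and it ends on a cross-section of the future horizon, where $\rho=0$. Hence (i)--(iii) hold, and the mass \eqref{mass} and the map \eqref{map} exist, on every Boyer-Lindquist sphere outside the horizon, including in the extremal case.

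\section{Relation to the Einstein tensor integral and ADM mass}\label{sec:einstein}

Let $k$ be normal to $S$, with any shear. Null rotations about $k$ commute, so by \eqref{nullrot} the term $\Gamma\wedge\Gamma$ in the curvature pulls back to zero on $S$. What remains is $d\Gamma$, which is exactly the linearised curvature of $-2Fk_ak_b$. The first fact from linearised gravity in section \ref{sec:penrose}, together with \eqref{Q}, gives
\begin{equation}\label{exact}
A_S[\mathring\omega,\mathring\lambda]=\frac1{8\pi}\int_V\xi^aG_a{}^b\,\Sigma_b
\end{equation}
for all background twistors. If $\sigma=0$, these are precisely the elements of $\T$, and \eqref{main2} follows.

In that case the other structures of Penrose's construction exist too. By \eqref{pi} and \eqref{shift},
\begin{equation}
\pi_{0'}=\mathring\pi_{0'},\qquad \pi_{1'}=\mathring\pi_{1'}-iF\rho\,\omega^1.
\end{equation}
As $F\rho$ is real, this shift changes neither $\nu$ nor the norm $2\,\mathrm{Re}(\omega^A\bar\pi_A)$. Both are therefore constant on $S$. With the infinity twistor of the background, the energy-momentum part of $A_S$ is $P^{\rm KS}$, and
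\begin{equation}\label{equal}
m_S^4=(P^{\rm KS}\cdot P^{\rm KS})^2.
\end{equation}

Equation \eqref{equal} can fail when $k$ is shearing. In the hyperplane $t=0$, take a convex surface of revolution made of a unit cylinder of length $2L$ and two fixed, congruent caps that are spherical near the poles. Nearby, let $k=\partial_t+\nabla y$, with $y$ the signed distance, and let $F=\frac12$. By \eqref{shift}, $\rho'=\sigma'=0$. In the notation \eqref{modes}, with $x=0$ at the middle of the cylinder, $\T$ has a basis
\begin{equation}
(u_1,u_0)=(e^{jx},0),\qquad (u_1,u_0)=(\ast,e^{-jx}),\qquad j=\pm\tfrac12,
\end{equation}
where the entries $\ast$ will not be needed.

The first pair has $\omega^0=\pi_{1'}=0$. Hence $\nu$ is, up to a constant, the product of the $\eth'$-Wronskian of $R^{1/2}e^{\pm(x+i\phi)/2}$ and its complex conjugate. This Wronskian is a non-zero numerical constant, so $m_S$ is the usual determinant mass. The Codazzi and Gauss equations give $\Psi_3-\Phi_{21}=0$ and $\Psi_2-\Phi_{11}-\Lambda=-K/2$, where $K\geq0$ is the Gauss curvature. By \eqref{AGHP}, $A_S$ vanishes on the span of the first pair. Between the two pairs, only modes with opposite $j$ couple, with coefficients proportional to $\int_SKRe^{\pm x}$. Using the reflection symmetry, we find
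\begin{equation}
|m_S|=c_1\int_SKR\cosh x\ \geq\ c_1\cosh L\int_SKR
\end{equation}
for a universal $c_1>0$, since $K$ is supported on the caps, where $|x|\geq L$. The last integral is positive and independent of $L$. In contrast, $P^{\rm KS}=O(L)$, being the integral over $S$ of a uniformly bounded quantity. The two masses therefore differ for large $L$.

Lastly, the mass \eqref{mass} has the expected limit at spatial infinity, as Penrose's original construction does \cite{shaw}. Consider any asymptotically flat spacetime with $\partial^j(g-\eta)=O(r^{-1-j})$ for all $j$ and a well-defined ADM momentum $P$. Rescale the coordinate sphere $S_r$ to unit radius. Near it, the metric is then $\eta+O(1/r)$ with all derivatives. The operator in \eqref{twistor} is surjective on the round sphere. So, for large $r$, $\T$ has a basis within $O(1/r)$ of the standard one in $C^1$, and $\nu=1+O(1/r)$.

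The curvature is $O(1/r)$ and differs from its linearisation by $O(1/r^2)$. Consequently $r\hat A=rA^{\rm lin}+O(1/r)$, with $rA^{\rm lin}$ bounded. The momentum blocks of $rA^{\rm lin}$ are the linearised ADM surface integrals at radius $r$. Undoing the rescaling and using \eqref{detlin}, we conclude that
\begin{equation}
\lim_{r\to\infty}m_{S_r}^4=(P_aP^a)^2=m_{\rm ADM}^4.
\end{equation}

\appendix

\section{Boundary inequalities from the Sen-Witten equation}\label{sec:app}

For a spinor field on a closed spacelike surface, put $\lambda_0=\lambda_Ao^A$ and $\lambda_1=\lambda_A\iota^A$. Up to a positive constant, its Nester-Witten integral is \cite{DM,review}
\begin{equation}
N_S[\lambda]=\int_S\Big(\overline{\lambda_1}\,(\eth'\lambda_0+\rho\lambda_1)-\overline{\lambda_0}\,(\eth\lambda_1+\rho'\lambda_0)\Big).
\end{equation}
Integration by parts gives two equivalent forms,
\begin{align}
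N_S[\lambda]&=\int_S\Big(2\,\mathrm{Re}\big(\overline{\lambda_1}\,\eth'\lambda_0\big)+\rho|\lambda_1|^2-\rho'|\lambda_0|^2\Big)\label{N1}\\
&=\int_S\Big(-2\,\mathrm{Re}\big(\overline{\lambda_0}\,\eth\lambda_1\big)+\rho|\lambda_1|^2-\rho'|\lambda_0|^2\Big).\label{N2}
\end{align}

Let $V$ be a filling of the untrapped sphere $S$, with future unit normal $t^a$ and inner boundaries $S_i$. Let $D_a$ be the spacetime derivative projected along $V$. We use two standard results \cite{witten,GHHP,BC}. First, every solution of the Sen-Witten equation $D_{AA'}\lambda^A=0$ satisfies
\begin{equation}\label{SW}
N_S[\lambda]-\sum_iN_{S_i}[\lambda]=\int_V\Big(c_2|D\lambda|^2+c_3\,T_{ab}t^a\lambda^B\bar\lambda^{B'}\Big)
\end{equation}
with constants $c_2,c_3>0$. Both terms on the right are non-negative under the dominant energy condition. Second, prescribing either $\lambda_0$ or $\lambda_1$ on each boundary component is an elliptic boundary value problem of index zero for this equation.\footnote{Together with its complex conjugate, it forms the self-adjoint problem for Dirac spinors with the boundary condition of Ref.~\cite{GHHP}.}

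On each $S_i$, impose $\lambda_0=0$ if $\rho\geq0$ throughout $S_i$, and otherwise impose $\lambda_1=0$, in which case $\rho'\leq0$ there. By \eqref{N1}, $N_{S_i}\geq0$ in both cases. Then \eqref{SW} gives
\begin{equation}\label{Npos}
N_S[\lambda]\geq0.
\end{equation}
Suppose that one component of $\lambda$ also vanishes on $S$. Since $\rho<0<\rho'$, equations \eqref{N1} and \eqref{Npos} force the other to vanish there too. Equation \eqref{SW} now gives $D\lambda=0$, so $\lambda=0$ on the connected manifold $V$. The homogeneous problem thus has only the zero solution. As the index is zero, either component may be prescribed arbitrarily on $S$.

Given a smooth $f$ of type $\{1,0\}$, solve with $\lambda_0=f$ on $S$. Completing the square in \eqref{N1},
\begin{equation}
0\leq N_S[\lambda]=\int_S\left(\frac{|\eth'f|^2}{|\rho|}-\rho'|f|^2-\frac{|\eth'f+\rho\lambda_1|^2}{|\rho|}\right).
\end{equation}
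Given a smooth $h$ of type $\{-1,0\}$, solve instead with $\lambda_1=h$ on $S$. Equation \eqref{N2} gives
\begin{equation}
0\leq N_S[\lambda]=\int_S\left(\frac{|\eth h|^2}{\rho'}-|\rho|\,|h|^2-\frac{|\eth h+\rho'\lambda_0|^2}{\rho'}\right).
\end{equation}
Dropping the last term in each proves \eqref{ineq} for smooth fields, and by density for fields in $H^1$.

\end{document}
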